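# An elementary proof of the differentiability of the stable norm in codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auer and Bangert proved that the stable norm on $H_{n-1}(M,\mathbb R)$ is differentiable at each class along the smallest rational subspace containing that class. We give a short proof from textbook real analysis. It uses no minimal hypersurfaces, and hence no regularity theory, density estimates or laminations. The same proof applies to continuous anisotropic integrands without any ellipticity assumption.

## 1. Introduction

Let $M$ be a closed oriented Riemannian $n$-manifold. The *stable norm* $\mathcal S(\alpha)$ of $\alpha\in H_{n-1}(M,\mathbb R)$ is the infimum of $\operatorname{vol}(c)=\sum|r_i|\operatorname{vol}_{n-1}(\sigma_i)$ over real Lipschitz cycles $c=\sum r_i\sigma_i$ representing $\alpha$. Let $V(\alpha)$ be the smallest linear subspace that contains $\alpha$ and is spanned by integer classes.

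**Theorem 1 (Auer–Bangert [2]).** *For every $\alpha\in H_{n-1}(M,\mathbb R)$, the restriction of $\mathcal S$ to $V(\alpha)$ is differentiable at $\alpha$.*

### Previous proofs

Earlier results include Bangert's for the $2$-torus [3] and Senn's for nonparametric periodic problems [13].

Auer and Bangert represent two subgradients of $\mathcal S$ by calibrations, and represent $\alpha$ by a measured lamination of possibly singular minimizing hypersurfaces [1]. Using Wolfe's theorem on flat cochains, tangent cones and regularity theory, they show that the two calibrations agree almost everywhere on the lamination. They then apply Stokes's theorem to each gap of the lamination, after smoothing the calibrations and cutting off the ends of the gap.

The simplest previous proof I know is that of Chambolle, Goldman and Novaga [4]. It treats the torus, allows $C^{2,\gamma}$ elliptic anisotropic integrands, and replaces currents by the cell formula of [6]. It uses BV minimizers, Anzellotti's pairing, density estimates for minimal boundaries, and a blow-up theorem identifying a calibration at its Lebesgue points on such a boundary ([4, Theorem 4.5]; see also [5, Theorem 3.7]). That paper also determines when differentiability fails in the other directions, a question not considered here. For a recent application of Theorem 1, see [10].

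### What is new

We keep the plan of [2]: compare two calibrations on a covering space, and use the finite volume of the gaps. From [4] we take the cell formula and the use of Lebesgue points. The lamination, however, is never constructed. We use only an almost everywhere limit $f$ of a smooth minimizing sequence. Gaps are replaced by *plateaus*, the level sets of $f$ of positive measure, and nothing needs to be known about their boundaries. The two substantial steps then have short new proofs.

1. **Off the plateaus, every calibration has length one** (Lemma 2). This follows from the Poincaré inequality, applied at a level of $f$ that nearly bisects a small ball. The level may change with the radius, which is why no density estimate is needed. Applying this to the average of two calibrations shows that they agree off the plateaus.
2. **On a plateau, the difference of two calibrations has zero flux** (Lemma 3). This follows from the chain rule and dominated convergence. No boundary term appears.

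Besides basic measure theory and differential topology, we use the Hahn–Banach theorem, the duality $(L^1)^*=L^\infty$, Lebesgue's differentiation theorem, and the following standard facts (see [7] and [12, Theorem 25.1]).

* *Poincaré inequality.* For $v$ smooth on a closed ball $B_r\subset\mathbb R^n$, with mean $\bar v$, one has $\int_{B_r}|v-\bar v|\le C_n r\int_{B_r}|dv|$.
* *Rellich compactness.* On a closed connected manifold, a sequence of smooth functions $u_j$ with mean zero and $\int|du_j|$ bounded has a subsequence converging in $L^1$ and almost everywhere.
* A finite convex function on a finite-dimensional space is differentiable at a point if and only if it has only one subgradient there.

Section 2 proves the theorem. Section 3 proves the classical cell formula, so that the argument is complete from the definition of $\mathcal S$. Section 4 gives the extension to continuous integrands.

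## 2. Proof of Theorem 1

Functions are integrated against Riemannian volume, and $|E|$ denotes the volume of a set $E$. For a de Rham class $a\in H^1(M,\mathbb R)$ put
$$
N(a)=\inf\Big\{\int_M|\omega| \;:\; \omega \text{ a smooth closed 1-form with } [\omega]=a\Big\}.
$$
The *cell formula* says that $\mathcal S(\alpha)=N(a)$ when $a$ is Poincaré dual to $\alpha$. Poincaré duality matches integer homology classes with cohomology classes having integer periods. So we must show that $N|_V$ is differentiable at $a$, where $V=V(a)$ is the smallest subspace of $H^1(M,\mathbb R)$ that contains $a$ and is spanned by integer classes.

We may assume that $M$ is connected. Indeed, if $a_i$ are the restrictions of $a$ to the components, then $N(a)=\sum N(a_i)$ and $V(a)\subset\bigoplus V(a_i)$. Fix a smooth closed form $\omega$ representing $a$.

### Calibrations

A *calibration* is a measurable vector field $X$ on $M$ such that
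$$
|X|\le1 \ \text{ a.e.},\qquad \int_M d\varphi(X)=0\ \text{ for all }\varphi\in C^\infty(M),\qquad \int_M\omega(X)=N(a).
$$
The middle condition says that $X$ is divergence-free. The average of two calibrations is a calibration.

Let $\ell$ be a subgradient of $N|_V$ at $a$, that is, a linear form on $V$ with $\ell\le N$ and $\ell(a)=N(a)$. On the space of smooth closed forms $\eta$ with $[\eta]\in V$, the functional $\eta\mapsto\ell([\eta])$ is bounded by the $L^1$ norm. By Hahn–Banach there is a field $X$ with $|X|\le 1$ and
$$
\ell([\eta])=\int_M\eta(X)
$$
for all these $\eta$. Taking $\eta$ exact, and then $\eta=\omega$, shows that $X$ is a calibration. It therefore suffices to prove that
$$
\int_M\eta(X_1-X_2)=0 \tag{1}
$$
for all calibrations $X_1,X_2$ and all smooth closed $\eta$ with $[\eta]\in V$.

### The covering

Let $K\subset\pi_1(M)$ be the kernel of the period homomorphism $\gamma\mapsto\int_\gamma\omega$. Let $p:\widehat M\to M$ be the corresponding normal covering, with the lifted metric, which is complete. We use the same letter for an object on $M$ and for its lift.

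The classes whose periods vanish on $K$ form a subspace containing $a$. This subspace is defined by linear equations with integer coefficients, so it is spanned by integer classes and therefore contains $V$. Thus *every closed form with class in $V$ is exact on $\widehat M$.*

Being divergence-free is a local property. Hence every calibration satisfies
$$
\int_{\widehat M}d\varphi(X)=0 \tag{2}
$$
for compactly supported smooth $\varphi$. By mollification in charts, (2) also holds for compactly supported Lipschitz $\varphi$.

### The function $f$ and its plateaus

Choose $u_j\in C^\infty(M)$ of mean zero with $\int_M|\omega+du_j|\to N(a)$. By Rellich compactness we may assume that $u_j$ converges almost everywhere to a Borel function $u:M\to\mathbb R$. Write $\omega=dw$ on $\widehat M$ and set
$$
f_j=w+u_j,\qquad f=w+u .
$$
The $f_j$ are smooth, and $f_j\to f$ almost everywhere. For any calibration $X$, the function $|\omega+du_j|-(\omega+du_j)(X)$ on $M$ is nonnegative, and its integral tends to $N(a)-N(a)=0$. Thus
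$$
e_j(X):=|df_j|-df_j(X)\longrightarrow0\quad\text{in }L^1_{\rm loc}(\widehat M). \tag{3}
$$

Let $L_t=\{f=t\}$. By the choice of $K$, each nontrivial deck transformation adds a nonzero constant to $f$. So the deck transformations permute the sets $L_t$, and $p$ is injective on each $L_t$. In particular
$$
|L_t|\le|M|<\infty. \tag{4}
$$
Call $L_t$ a *plateau* if $|L_t|>0$. There are at most countably many plateaus. Let $P$ be their union.

### Two lemmas

**Lemma 2.** *Every calibration $X$ satisfies $|X|=1$ almost everywhere on $\widehat M\setminus P$.*

*Proof.* Suppose that $A=\{|X|<1\}\setminus P$ has positive measure. Work in a chart that meets $A$ in positive measure and in which Riemannian volume is Lebesgue measure. Such charts cover $\widehat M$: if the volume is $\rho\,dx$, replace $x^1$ by $\int_0^{x^1}\rho(s,x^2,\dots,x^n)\,ds$.

Place the origin at a point of $A$ that is both a density point of $A$ and a Lebesgue point of $X$. Let $X_0$ be the constant field with value $X(0)$ in this chart. It is divergence-free, and $|X_0|\le\theta$ near $0$ for some constant $\theta<1$. Below, $B_r$ is the coordinate ball of small radius $r$ about $0$, and the constants $C$ depend only on the chart and on $\theta$.

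Let $h:\mathbb R\to[0,1]$ be smooth and nondecreasing with bounded derivative, and put $v_j=h(f_j)$. Almost everywhere on $B_{2r}$,
$$
(1-\theta)|dv_j|\le|dv_j|-dv_j(X_0)=h'(f_j)\,e_j(X)+dv_j(X-X_0). \tag{5}
$$
Take $\varphi\in C_c^\infty(B_{2r})$ with $\varphi\ge0$, $\varphi=1$ on $B_r$ and $|d\varphi|\le C/r$. Multiply (5) by $\varphi$ and integrate. The first term on the right contributes $o(1)$ as $j\to\infty$, by (3). Since $X-X_0$ is divergence-free, the second contributes $-\int v_j\,d\varphi(X-X_0)$. As $0\le v_j\le1$, we obtain
$$
\limsup_{j\to\infty}\int_{B_r}|dv_j|\le\frac Cr\int_{B_{2r}}|X-X_0| .
$$
The Poincaré inequality for $v_j$ and dominated convergence now give, for $v=h(f)$,
$$
\int_{B_r}|v-\bar v|\le C\int_{B_{2r}}|X-X_0| .
$$
The right side does not depend on $h$. Let $h$ tend pointwise to the indicator of $(t,\infty)$. We find that for **every** $t\in\mathbb R$, the fraction $m=|B_r\cap\{f>t\}|/|B_r|$ satisfies
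$$
2m(1-m)\le\frac{C}{|B_r|}\int_{B_{2r}}|X-X_0| . \tag{6}
$$

Every level set of $f$ meets $A$ in a null set, because $A$ is disjoint from the plateaus. Hence $t\mapsto|A\cap B_r\cap\{f>t\}|$ is continuous, and we can choose $t=t(r)$ so that it equals $\frac12|A\cap B_r|$. Then $m$ and $1-m$ are both at least $|A\cap B_r|/(2|B_r|)$, so (6) gives
$$
\frac12\left(\frac{|A\cap B_r|}{|B_r|}\right)^2\le\frac{C}{|B_r|}\int_{B_{2r}}|X-X_0| .
$$
As $r\to0$, the left side tends to $\frac12$ and the right side tends to $0$. This is a contradiction. ∎

**Lemma 3.** *Let $Y=X_1-X_2$ be a difference of calibrations, and let $\eta$ be a smooth closed form with $[\eta]\in V$. Then $\int_{L_t}\eta(Y)=0$ for every $t$.*

*Proof.* By (3), $df_j(Y)=e_j(X_2)-e_j(X_1)\to0$ in $L^1_{\rm loc}$. Let $\varphi$ be Lipschitz with compact support in $\widehat M$, and let $h_k(s)=\exp(-k(s-t)^2)$. Applying (2) to $\varphi\,h_k(f_j)$ gives
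$$
\int_{\widehat M} h_k(f_j)\,d\varphi(Y)=-\int_{\widehat M}\varphi\,h_k'(f_j)\,df_j(Y).
$$
For fixed $k$, the right side tends to $0$ as $j\to\infty$. Let $j\to\infty$ and then $k\to\infty$. Dominated convergence yields
$$
\int_{L_t}d\varphi(Y)=0. \tag{7}
$$

We now remove the condition of compact support, in the spirit of Gaffney [9]. Write $\eta=dg$ on $\widehat M$. The function $g$ is Lipschitz because $\eta$ is bounded. Fix $x_0\in\widehat M$ and put
$$
\rho_R=\max\{R-\operatorname{dist}(x_0,\cdot),\,0\},\qquad g_R=\max\{-\rho_R,\,\min\{g,\rho_R\}\}.
$$
The functions $g_R$ have compact support and are Lipschitz uniformly in $R$. On any given ball they equal $g$ once $R$ is large. Apply (7) to $\varphi=g_R$ and let $R\to\infty$. Since $|L_t|<\infty$ by (4), dominated convergence gives $\int_{L_t}dg(Y)=0$. ∎

### Proof of (1)

Apply Lemma 2 to the calibration $\frac12(X_1+X_2)$. Almost everywhere outside $P$, the field $Y=X_1-X_2$ satisfies
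$$
|Y|^2=2|X_1|^2+2|X_2|^2-|X_1+X_2|^2\le 2+2-4=0 .
$$
So $Y=0$ almost everywhere on $M\setminus p(P)$.

Choose one plateau $L_{t_i}$ from each orbit of the deck group on the set of plateaus. The local isometry $p$ maps the disjoint union of the $L_{t_i}$ bijectively onto $p(P)$. By Lemma 3,
$$
\int_M\eta(Y)=\sum_i\int_{L_{t_i}}\eta(Y)=0 .
$$
This proves (1), and with it Theorem 1. ∎

## 3. The cell formula

The following identity is a classical form of the duality between mass and comass [8]. Recall that $a=[\omega]$ is Poincaré dual to $\alpha=[c]$ if $\int_c\zeta=\int_M\omega\wedge\zeta$ for every smooth closed $(n-1)$-form $\zeta$.

**Proposition 4.** *If $a$ is Poincaré dual to $\alpha$, then $\mathcal S(\alpha)=N(a)$.*

*Proof that $\mathcal S(\alpha)\le N(a)$.* Both sides are seminorms on a finite-dimensional space. By homogeneity and continuity we may assume that $a$ has integer periods. Any smooth representative $\omega$ is then the differential of a smooth map $q:M\to\mathbb R/\mathbb Z$. Each regular fibre of $q$, suitably oriented and triangulated, is a cycle representing $\alpha$. By Sard's theorem and the coarea formula,
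$$
\mathcal S(\alpha)\le\int_0^1\operatorname{vol}_{n-1}\big(q^{-1}(t)\big)\,dt=\int_M|\omega| .
$$

*Proof that $N(a)\le\mathcal S(\alpha)$.* We smooth a Lipschitz cycle $c$ representing $\alpha$, following de Rham [11]. Embed $M$ smoothly in some $\mathbb R^k$, let $\pi$ be the projection of a tubular neighbourhood onto $M$, and put $\Phi_s(x)=\pi(x+s)$. Given $\varepsilon>0$, choose a ball about $0\in\mathbb R^k$ such that, for $s$ in this ball, $\Phi_s:M\to M$ is defined and $\|D\Phi_s\|\le1+\varepsilon$. Let $\kappa$ be a smooth probability density with compact support in that ball. For smooth $(n-1)$-forms $\zeta$ set
$$
R\zeta=\int\kappa(s)\,\Phi_s^*\zeta\;ds .
$$
The map $(x,s)\mapsto(x,\Phi_s(x))$ is a submersion into $M\times M$. Integration along its fibres shows that $R$ is an integral operator with smooth kernel. Integrating this kernel over $c$ gives a smooth $1$-form $\omega$ such that
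$$
\int_cR\zeta=\int_M\omega\wedge\zeta\qquad\text{for all }\zeta .
$$
If $\zeta$ is closed, the left side equals $\int_c\zeta$, since each $\Phi_s$ is homotopic to the identity. Taking $\zeta$ exact shows that $d\omega=0$, and taking $\zeta$ closed then shows that $[\omega]=a$. Finally,
$$
N(a)\le\int_M|\omega|=\sup_{|\zeta|\le1}\int_cR\zeta\le(1+\varepsilon)^{n-1}\operatorname{vol}(c).
$$
Let $\varepsilon\to0$ and take the infimum over $c$. ∎

The second argument applies equally to a closed current, with mass in place of volume. Since the mass of a cycle is at most its volume, defining $\mathcal S$ by masses of currents gives the same norm.

## 4. Continuous anisotropic integrands

Section 2 uses very little about the integrand $|\cdot|$. Let $F:T^*M\to[0,\infty)$ be continuous. Assume that on each fibre $F$ is convex and positively $1$-homogeneous, and that it is positive and differentiable away from the origin of that fibre. Put
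$$
N_F(a)=\inf_{[\omega]=a}\int_MF(\omega).
$$

**Theorem 5.** *For every $a\in H^1(M,\mathbb R)$, the restriction of $N_F$ to $V(a)$ is differentiable at $a$.*

For the torus, with $F$ elliptic and of class $C^{2,\gamma}$, this is proved in [4].

*Proof.* By compactness, $C^{-1}|\xi|\le F(\xi)\le C|\xi|$. The dual gauge
$$
F^\circ(X)=\max\{\xi(X):\ \xi\in T_x^*M,\ F(\xi)=1\},\qquad X\in T_xM,
$$
is continuous on $TM$ and convex on each fibre. Define calibrations as before, with $F^\circ(X)\le1$ in place of $|X|\le1$ and $N_F$ in place of $N$.

Apply Hahn–Banach with the sublinear functional $\int_MF$. It represents each subgradient by a bounded field $X$ satisfying $\int\xi(X)\le\int F(\xi)$ for all integrable $1$-forms $\xi$. Testing with smooth forms multiplied by indicators of small balls gives $F^\circ(X)\le1$ at every Lebesgue point of $X$. So $X$ is a calibration.

Construct $f_j$ and $f$ from a minimizing sequence for $N_F(a)$. Then (3) holds with $e_j(X)=F(df_j)-df_j(X)$, and Lemma 3 is unchanged. In Lemma 2, take $A=\{F^\circ(X)<1\}\setminus P$, so that $F^\circ(X_0)\le\theta<1$ near $0$, and replace (5) by
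$$
\frac{1-\theta}{C}\,|dv_j|\le F(dv_j)-dv_j(X_0)=h'(f_j)\,e_j(X)+dv_j(X-X_0).
$$
The rest of that proof shows that $F^\circ(X)=1$ almost everywhere outside $P$.

It remains to replace the parallelogram identity. Suppose that $F^\circ(X_1)\le 1$, $F^\circ(X_2)\le1$ and $F^\circ\big(\frac12(X_1+X_2)\big)=1$ at some point. Choose a covector $\xi$ there with $F(\xi)=1=\frac12\xi(X_1+X_2)$. Then $\xi(X_1)=\xi(X_2)=F(\xi)$, so $X_1$ and $X_2$ are both subgradients at $\xi$ of the restriction of $F$ to the fibre. By differentiability they are equal. Thus two calibrations agree almost everywhere outside $P$, and (1) follows as before. ∎

Differentiability on the fibres cannot be omitted. On $\mathbb R^n/\mathbb Z^n$ with $n\ge2$ and $F$ independent of the base point, Jensen's inequality gives $N_F=F$, which may have a corner in a totally irrational direction.
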